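\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathrm B}
\newcommand{\N}{\mathsf N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\subpart}[1]{\smallskip\noindent\textbf{#1:}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Small graphs with a prescribed box complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csorba \cite{C} proved that every free $\Z_2$-complex is $\Z_2$-homotopy
equivalent to the box complex of a graph. His graph has one vertex for each of
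the $m$ faces of the complex. We show that in every fixed dimension $d\ge1$, for
complexes with connected quotient, the optimal number of vertices is
$m^{2/3+o(1)}$, and that it is attained by $(d+2)$-colorable graphs. The bound
$O(m^{2/3})$ holds for $d=1$ and fails for every $d\ge2$. In arbitrary dimension,
$\exp(O(\sqrt{d\log d}))$ vertices per facet suffice. This answers questions of
Daneshpajouh and Meunier.
\end{abstract}

\section{Introduction}

The box complex $\B(G)$ of a graph $G$ is a free $\Z_2$-complex, and it gives the
Lov\'asz bound $\chi(G)\ge\ind(\B(G))+2$ \cite{L,MZ}. Say that $G$
\emph{realizes} a $\Z_2$-complex $\K$ if $\B(G)$ is $\Z_2$-homotopy equivalent
to $\K$. In \cite{C} Csorba showed that all free complexes are realized.

\begin{thm}[Csorba \cite{C}]\label{csorba}
Let $(\K,\nu)$ be a finite free simplicial $\Z_2$-complex. Let $G(\K)$ be the
graph on the nonempty faces of $\K$ in which $A$ and $B$ are adjacent when
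$\nu A\subseteq B$ or $\nu A\supseteq B$. Then $G(\K)$ realizes $\K$.
\end{thm}

\v Zivaljevi\'c \cite{Z} gave another proof. Dochtermann \cite{D}, Dochtermann
and Schultz \cite{DS} and Matsushita \cite{M1} extended the theorem to other Hom
complexes. These extensions subdivide $\K$ further, so their graphs are larger
still. Daneshpajouh and Meunier \cite[Section 2.3]{DM} point out that the size of
$G(\K)$ is exponential in the dimension. They ask whether far fewer vertices
suffice, and whether the chromatic number can be kept small. For the chromatic
number alone, $\dim\K+2$ is achieved in \cite{DS} by one more subdivision.

A complex consisting of $m$ points needs $m$ vertices, and the components of
$\K/\nu$ can be realized separately. So we let $n_d(m)$ be the least $N$ such
that every free simplicial $\Z_2$-complex with connected quotient, dimension at
most $d$ and at most $m$ faces is realized by a graph with at most $N$ vertices.
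Theorem \ref{csorba} gives $n_d(m)\le m$. We determine the correct exponent.

\begin{thm}\label{upper}
Fix $d\ge1$. Every free simplicial $\Z_2$-complex with connected quotient,
dimension at most $d$ and at most $m$ faces is realized by a graph $G$ with
$\chi(G)\le d+2$ and
\[
|V(G)|\le m^{2/3}\exp\bigl(O_d(\sqrt{\log m\,\log\log m})\bigr).
\]
For $d=1$ one can take $|V(G)|=O(m^{2/3})$.
\end{thm}

By the Lov\'asz bound the sphere $S^d$ needs $d+2$ colors. The exponent $2/3$ is
also best possible, and the natural guess $n_d(m)=O_d(m^{2/3})$ is false from
dimension two on.

\begin{thm}\label{lower}
There is $c>0$ such that for all large $m$
\[
n_1(m)\ge c\,m^{2/3}
\qquad\text{and}\qquad
n_d(m)\ge c\,m^{2/3}(\log m)^{1/3}\quad(d\ge2).
\]
\end{thm}

A facet of dimension $d$ contributes up to $2^{d+1}-1$ vertices to $G(\K)$. Our
last result removes this exponential dependence.

\begin{thm}\label{facets}
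Every free simplicial $\Z_2$-complex of dimension at most $d$, $d\ge2$, with $f$
facets is realized by a graph with at most $f\cdot\exp(O(\sqrt{d\log d}))$
vertices.
\end{thm}

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we show that
identifying vertices of a graph does no lasting harm to its box complex, provided
that no new $4$-cycle appears. In Section \ref{sec4} we find such identifications
for graphs whose vertices are suitably labelled by a finite Heisenberg group. In
Section \ref{sec5} we realize every complex by a graph with such a labelling,
which proves Theorem \ref{upper}.

Theorem \ref{lower} is proved in Section \ref{sec6} by a counting argument with
fundamental groups. Section \ref{sec7} contains the proof of Theorem
\ref{facets} and lists what remains open.

\section{Preliminaries}\label{sec2}

For the topological background see \cite{Bj}.

\subpart{Graphs}
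Graphs are finite and simple, and isolated vertices are discarded. The set of
neighbors of $v$ is $N_G(v)$. Cycles need not be induced.

\subpart{Complexes}
Complexes are finite, and $\sd$ is the barycentric subdivision. The involution of
a $\Z_2$-complex is written $\nu$. It is \emph{free} if it fixes no point. In the
simplicial case this means that every face $F$ is disjoint from $\nu F$.

\subpart{Box complex}
The \emph{neighborhood complex} $\N(G)$ consists of the subsets of the sets
$N_G(v)$. The faces of $\B(G)$ are the sets $(A\times\{0\})\cup(B\times\{1\})$
with $A,B\in\N(G)$ such that all of $A$ is adjacent to all of $B$. We work with
the complex $\Hom(G):=\Hom(K_2,G)$ instead. It has a cell $A\times B$, a product
of two simplices, for every such pair with $A,B\ne\emptyset$, and the involution
exchanges $A$ and $B$. It is $\Z_2$-homotopy equivalent to $\B(G)$ and homotopy
equivalent to $\N(G)$ \cite{C,Z}. If $G$ is connected and bipartite, $\Hom(G)$
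has two components and $\nu$ swaps them. If $G$ is connected and not bipartite,
$\Hom(G)$ is connected.

\subpart{Homotopy tools}
\begin{enumerate}
\item[(T1)] A $\Z_2$-map of free $\Z_2$-complexes which is a homotopy equivalence
is a $\Z_2$-homotopy equivalence \cite{Bre}.
\item[(T2)] If $Y_1,Y_2$ are subcomplexes and $Y_1\cap Y_2\hookrightarrow Y_2$ is
a homotopy equivalence, then so is $Y_1\hookrightarrow Y_1\cup Y_2$.
\item[(T3)] Order-preserving maps $f\le g$ of posets are homotopic. An
order-preserving or order-reversing map $f\colon P\to Q$ is a homotopy
equivalence if all fibers $f^{-1}(Q_{\ge y})$ are contractible (Quillen).
\end{enumerate}

\section{Identifying vertices}\label{sec3}

\begin{Def}
A graph homomorphism $\phi\colon H\to\bar H$ is \emph{clean} if it is a bijection
on edges and every $4$-cycle of $\bar H$ is the image of a $4$-cycle of $H$.
\end{Def}

A clean homomorphism only attaches $1$-cells to the box complex; compare
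Adamaszek \cite[Proposition 4.1]{A}. There may be far more of these cells than
vertices of $\bar H$. The next lemma kills all of them at once.

\begin{lemma}\label{repair}
Let $H$ be a connected graph and $T$ a spanning tree of $H$. Let
$\phi\colon H\to\bar H$ be clean, and suppose that $\phi$ never identifies
vertices from opposite sides of the bipartition of $T$. Then there is a graph $G$
with $2|V(\bar H)|+1$ vertices and $\chi(G)\le\max(\chi(\bar H),4)$ such that
$\Hom(G)$ is $\Z_2$-homotopy equivalent to $\Hom(H)$.
\end{lemma}

\begin{proof}
The graph $\bar T=\phi(T)$ is connected and bipartite, say with sides $P$ and
$Q$. It has no $4$-cycle, since one would lift to $T$. Let $J$ consist of
$\bar T$, a second copy $\bar T'$ of it, the edges $xx'$ for all $x\in P\cup Q$,
and one more vertex $w$ adjacent to all of $P'$. Put $G=\bar H\cup J$. To extend
a coloring of $\bar H$, give each $x'\in P'$ a color in $\{1,2\}$ and each
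$x'\in Q'$ a color in $\{3,4\}$, different from the color of $x$, and give $w$
the color $3$.

Since $\phi$ is injective on edges, it embeds $\Hom(H)$ as a subcomplex of
$\Hom(G)$. Put $Y=\Hom(H)\cup\Hom(J)$. By (T1) it suffices to show that both
inclusions $\Hom(H)\subseteq Y\subseteq\Hom(G)$ are homotopy equivalences.

\emph{The first inclusion.} The graph $J$ is connected and bipartite. The
component of $\N(J)$ on the side $P'\cup Q$ is the union of the simplices
\[
P',\qquad \{y\}\cup N_{\bar T}(y)'\quad(y\in Q),\qquad
\{x'\}\cup N_{\bar T}(x)\quad(x\in P).
\]
Those of the first two kinds form a simplex with cones over nonempty faces, which
is contractible. As $\bar T$ has no $4$-cycle, a simplex of the third kind meets
the union of all the others in the star with edges $x'y$, $y\in N_{\bar T}(x)$.
This star lies in the simplices of the second kind. So the component is
contractible by (T2), and $\Hom(J)$ consists of two contractible components
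swapped by $\nu$. The same is true of $\Hom(T)$. Hence the inclusion of
$\Hom(H)\cap\Hom(J)=\Hom(T)$ in $\Hom(J)$ is a homotopy equivalence, and (T2)
applies.

\emph{The second inclusion.} Let $A\times B$ be a cell of $\Hom(G)$ with
$|A|,|B|\ge2$. Suppose first that $A\cup B\subseteq V(\bar H)$. Two edges between
$A$ and $B$ with a common end $a$ lie in a $4$-cycle, so their lifts to $H$ share
a vertex above $a$. Thus the whole complete bipartite graph lifts, and the cell
lies in $\Hom(H)$. Otherwise every edge between $A$ and $B$ lies in a $4$-cycle
through a vertex outside $\bar H$. If such a cycle contains an edge $xy$ of
$\bar H$, it is $xyy'x'$, and so $xy\in\bar T$. Thus the cell lies in $\Hom(J)$.

Therefore $\Hom(G)$ is obtained from $Y$ by adding the simplices
$\Delta_x=\{x\}\times N_G(x)$, $x\in V(\bar H)$, and their images under $\nu$.
Any two of these share at most a vertex, and all vertices lie in $Y$. Now
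$\Delta_x\cap Y$ is the union of the face $\{x\}\times N_J(x)$ and the faces
$\{x\}\times\phi(N_H(v))$ for $v\in\phi^{-1}(x)$. The latter are pairwise
disjoint, and each meets the former because $T$ is spanning. So $\Delta_x\cap Y$
is contractible, and (T2) finishes the proof.
\end{proof}

\section{The Heisenberg group}\label{sec4}

In this section and the next, $k\ge3$ is odd, $p\ge k^k$ is a prime, and $q=p^k$.
Implied constants may depend on data that are declared fixed, but never on $k$ or
$p$. The prime $p$ is large in terms of the fixed data. Note that
$(Ck)^{Ck}=p^{O(1)}$ for fixed $C$.

We begin with an arithmetic tool, for which we claim no novelty. It combines
Behrend's spheres \cite{Beh} with Ruzsa's parabola \cite{Ru}. The difficulty
caused by quadratic residues is explained by Haymaker, Tait and Timmons
\cite{HTT}. We pass it by lifting to a real quadratic ring; Yekhanin \cite{Y}
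uses real lifts for a closely related problem on codes.

\begin{lemma}\label{arith}
Fix nonzero integers $c_1,\dots,c_4$ with $\sum c_i=0$ and $c_1+c_3\ne0$. Then
$\F_q$ can be colored with $p^{O(1)}$ colors so that every monochromatic solution
of $\sum c_ix_i=\sum c_ix_i^2=0$ has $x_1\in\{x_2,x_4\}$.
\end{lemma}

\begin{proof}
Put $a=c_1(c_1+c_3)$, $b=c_1c_2$ and $\Delta=c_1c_2c_3c_4$. The equations are
translation invariant, and eliminating $x_3$ gives
\begin{equation}\label{disc}
\bigl(a(x_1-x_4)+b(x_2-x_4)\bigr)^2=\Delta\,(x_2-x_4)^2 .
\end{equation}
If $\Delta$ is not a square in $\F_p$, then it is not a square in $\F_q$, as $k$
is odd. In that case $x_2=x_4=x_1$, and one color suffices.

Otherwise let $\mathcal O=\Z[\sqrt\Delta]\subset\R$ if $\Delta>0$, and
$\mathcal O=\Z$ if $\Delta<0$. There is a surjective ring homomorphism
$\rho\colon\mathcal O\to\F_p$. Let $e\in\{1,2\}$ be the rank of $\mathcal O$, and
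take coordinates in the basis $1$ or $1,\sqrt\Delta$. Every nonzero element of
$\ker\rho$ has a coordinate of size $\Omega(p^{1/e})$. For $e=2$ this holds
because $\rho(u+v\sqrt\Delta)=0$ implies $p\mid u^2-\Delta v^2$.

Let $B\subset\mathcal O$ be the set of elements with coordinates at most
$\eta p^{1/e}$ in absolute value, where $\eta>0$ is a small constant. Then
$|\rho(B)|=|B|=\Omega(p)$. Taking a maximal family of disjoint translates of
$\rho(B)$, we see that $O(1)$ translates of $\rho(B-B)$ cover $\F_p$. Identify
$\F_q$ with $\F_p^k$, and write each $x$ as $t(x)+\rho(\tilde x)$, where
$\tilde x\in(B-B)^k\subset\R^k$ and $t$ takes $O(1)^k$ values. Color $x$ by the
pair $(t(x),\|\tilde x\|_2^2)$. The second entry takes $O(k^2p^2)$ values.

Consider a monochromatic solution. The points $\tilde x_i$ lie on a Euclidean
sphere. If $\eta$ is small, every linear relation among the $x_i$ whose
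coefficients are reductions of fixed elements of $\mathcal O$ with sum zero also
holds among the $\tilde x_i$. If $\Delta<0$, then three of the $c_i$ have the
same sign. So $\sum c_i\tilde x_i=0$ makes one point a positive convex
combination of the other three, and all four coincide. If $\Delta>0$, then
\eqref{disc} factors and gives
\[
a(\tilde x_1-\tilde x_4)+(b\pm\sqrt\Delta)(\tilde x_2-\tilde x_4)=0 .
\]
A line meets a sphere in at most two points, so
$\tilde x_1\in\{\tilde x_2,\tilde x_4\}$.
\end{proof}

Let $\Gamma$ be the group $\F_q^3$ with the product
\begin{equation}\label{law}
(x,y,z)(x',y',z')=(x+x',\;y+y',\;z+z'+xy'-yx').
\end{equation}
For an integer $s$ put $\Gamma_s=\{(t,st,0):t\in\F_q\}$. These are subgroups of
index $q^2$, and $\Gamma_s\cap\Gamma_{s'}=\{1\}$ if $s\not\equiv s'\pmod p$.

\begin{lemma}\label{quad}
Fix $r$. There is a coloring $\beta$ of $\Gamma$ with $p^{O(1)}$ colors that has
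the following property, with indices modulo $4$. Suppose that $h_1,\dots,h_4$
have the same color and $g_i:=h_{i-1}^{-1}h_i\in\Gamma_{s_i}$, where
$s_i\in\{2,4,\dots,2^r\}$ and $s_i\ne s_{i+1}$ for all $i$. Then $g_i=g_{i+2}=1$
for some $i$.
\end{lemma}

\begin{proof}
For each admissible $(s_1,\dots,s_4)$ put $c_i=s_i-s_{i+1}$. Then
$c_1+c_3=s_1+s_3-s_2-s_4\ne0$, because the $s_i$ are powers of two and
$s_1\notin\{s_2,s_4\}$. Let $\beta(x,y,z)$ be the list of the colors of $x$ in
the corresponding $O(1)$ colorings from Lemma \ref{arith}.

The functions $y-sx$ and $z+xy-sx^2$ are constant on each coset $h\Gamma_s$.
Write $h_i=(x_i,y_i,z_i)$. Summing around the cycle gives
\[
\sum s_i(x_i-x_{i-1})=\sum s_i(x_i^2-x_{i-1}^2)=0,
\]
which are the equations of Lemma \ref{arith}. So two consecutive $x_i$ agree, and
after a rotation of the indices $g_4=1$. Write $g_j=(t_j,s_jt_j,0)$. The third
coordinate of $g_1g_2=g_3^{-1}$ is $(s_2-s_1)t_1t_2=0$. Hence $g_2=1$ or $g_1=1$.
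In the latter case $g_2=g_3^{-1}\in\Gamma_{s_2}\cap\Gamma_{s_3}$, so again
$g_2=1$.
\end{proof}

\begin{lemma}\label{fold}
Let $H$ be a graph with maximum degree $O(1)$, and let $\gamma$ be a function on
$V(H)$ with $O(1)$ values. Suppose that $\lambda\colon V(H)\to\Gamma$ satisfies:
\begin{enumerate}
\item[(i)] $\lambda(u)\lambda(v)^{-1}$ takes $p^{O(1)}$ values on the edges $uv$;
\item[(ii)] $\lambda$ takes each value at most $p^{O(1)}$ times.
\end{enumerate}
Then there is a clean homomorphism $H\to\bar H$ with $|V(\bar H)|\le p^{O(1)}q^2$
which identifies only vertices with the same value of $\gamma$.
\end{lemma}

\begin{proof}
Choose greedily $\kappa\colon V(H)\to\{1,\dots,r\}$, with $r=O(1)$, so that
distinct vertices at distance at most $4$ have different values. A walk is
determined by its first vertex $v$ and the word $w$ formed by the $\kappa$-values
of its later vertices. We write $vw$ for its last vertex, if the walk exists.

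Number the vertices within each fiber of $\lambda$. The \emph{type} of $v$
consists of $\kappa(v)$, $\gamma(v)$, the number of $v$, and the following data
for every word $w$ of length at most $4$: whether $vw$ exists, and if so,
$\lambda(vw)\lambda(v)^{-1}$ and $\beta(\lambda(vw))$. Here $\beta$ comes from
Lemma \ref{quad}. There are $p^{O(1)}$ types. Put $s(v)=2^{\kappa(v)}$, and write
$u\equiv v$ if $u$ and $v$ have the same type and
$\lambda(u)^{-1}\lambda(v)\in\Gamma_{s(u)}$. Let $\bar H$ be the quotient graph.
It has no loops, and it has at most $p^{O(1)}q^2$ vertices.

If $u\equiv v$ and $\lambda(u)=\lambda(v)$, then $u=v$. If $u\equiv v$ and $uw$
exists for a word of length at most $4$, then $vw$ exists and
\begin{equation}\label{transport}
\lambda(uw)^{-1}\lambda(vw)=\lambda(u)^{-1}\lambda(v),\qquad
\beta(\lambda(uw))=\beta(\lambda(vw)).
\end{equation}

\emph{Edges.} Let $uu'$ and $vv'$ be edges with $u\equiv v$ and $u'\equiv v'$. By
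\eqref{transport}, $\lambda(u)^{-1}\lambda(v)=\lambda(u')^{-1}\lambda(v')$. This
element lies in $\Gamma_{s(u)}\cap\Gamma_{s(u')}=\{1\}$, so $u=v$ and $u'=v'$.

\emph{Four-cycles.} A $4$-cycle of $\bar H$ comes from edges $u_iv_{i+1}$ of $H$
with $v_i\equiv u_i$, where the indices are taken modulo $4$. Put
$\kappa_i=\kappa(u_i)$, $s_i=s(u_i)$ and
$g_i=\lambda(v_i)^{-1}\lambda(u_i)\in\Gamma_{s_i}$. We must show that all $g_i$
are trivial.

The walk from $u_i$ with word $\kappa_{i+1}\cdots\kappa_{i+l}$ exists for all $i$
and all $l\le4$. This follows by induction on $l$, since its first step leads to
$v_{i+1}$, which has the same type as $u_{i+1}$. For $l=4$ the walk is closed, by
the choice of $\kappa$. Denote its vertices by $W_i(j)$, $j\in\Z/4$, so that
$W_i(i)=u_i$ and $W_i(i+1)=v_{i+1}$. Put $h_i=\lambda(W_i(0))$. One and the same
word leads from $v_i$ to $W_{i-1}(0)$ and from $u_i$ to $W_i(0)$. So
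\eqref{transport} shows that $h_{i-1}^{-1}h_i=g_i$, and that all $h_i$ have the
same color. By Lemma \ref{quad} we may assume that $g_2=g_4=1$. Then $g_1g_3=1$
and $u_2=v_2$. Now $u_1$ and $v_3$ are distinct neighbors of this vertex, so
$s_1\ne s_3$. Therefore $g_1=g_3=1$.
\end{proof}

\section{The upper bound}\label{sec5}

In this section $d=\dim\K$ is fixed and $m$ is large. We first replace $\K$ by a
complex of bounded degree. Such a replacement at polylogarithmic cost is due to
Berdnikov \cite{Ber}. We need an equivariant version, and give a direct
construction.

\begin{constr}[$\K\to X$]\label{trees}
Let $A_i$ be the set of $i$-dimensional faces of $\K$, viewed as vertices of
$\sd\K$. Let $T_i$ be a rooted binary tree of depth $O(\log m)$ with leaf set
$A_i$, and with an involution that swaps the two branches at the root and acts as
$\nu$ on $A_i$. For a simplex $\sigma$ of $\sd\K$, let $P_i(\sigma)$ be the path
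from the root of $T_i$ to the leaf in $\sigma\cap A_i$, or the root alone if there
is no such leaf. Let $X$ be the set of points of
\[
\bigcup_\sigma P_0(\sigma)\times\dots\times P_d(\sigma)
\]
that have at least one coordinate at a leaf.
\end{constr}

Thus $X$ is a $d$-dimensional cubical subcomplex of $T_0\times\dots\times T_d$.
It has $O(M)$ cubes, where $M=m\log^dm$. Each vertex lies in at most $4^{d+1}$
cubes. Each cube has a coordinate fixed at a leaf, so it is disjoint from its
image under $\nu$.

\begin{lemma}\label{Xlemma}
$X$ is $\Z_2$-homotopy equivalent to $\K$.
\end{lemma}

\begin{proof}
Send a cube to the set of leaves at which one of its coordinates is fixed. This
is an order-reversing $\Z_2$-map to the face poset of $\sd\K$. The fiber over the
simplices containing $\sigma$ is the subcomplex on which the coordinates given by
$\sigma$ are fixed at the leaves of $\sigma$. It contracts to a point by moving
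all other coordinates to the roots. Apply (T3) and (T1).
\end{proof}

Subdivide every edge of the trees into $p^2$ equal parts. This cuts $X$ into a
complex $X'$ of \emph{small cubes}, and each vertex still lies in at most
$4^{d+1}$ of them. Put $H=G(\sd X')$. Its vertices are the chains of small cubes,
its maximum degree is $O(1)$, and it realizes $\K$ by Theorem \ref{csorba}.

We have $\chi(H)\le d+2$, by the following coloring from \cite{DS}. Choose one
small cube from each orbit. Color a chain by the largest dimension of a chosen
cube in it, or by $d+1$ if it has none. If $\nu A\subseteq B$, then $A$ and $B$
cannot both contain a chosen cube of the same dimension, and they cannot both
avoid the chosen cubes. So the coloring is proper.

We label $H$ by a random map, in the manner of the thick embeddings of Gromov and
Guth \cite{GG}. The target is a nilpotent Lie group.

\begin{lemma}\label{label}
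If $q^3\ge M$, then $H$ has a labelling $\lambda$ with properties (i) and (ii) of
Lemma \ref{fold}.
\end{lemma}

\begin{proof}
Let $\mathbb G\cong\R^{4k}$ be the set of triples $(x,y,z)$ of real polynomials
with $\deg x,\deg y<k$ and $\deg z<2k$, with the product \eqref{law}. Let
$\mathbb G_\Z$ be the subgroup with integer coefficients. Evaluation at an element
of degree $k$ in $\F_q$ gives a homomorphism $\mathbb G_\Z\to\Gamma$. Every
$g=(x,y,z)\in\mathbb G$ factors uniquely as $f\cdot[g]$, with
$f=(f_1,f_2,f_3)\in[0,1)^{4k}$ and $[g]\in\mathbb G_\Z$. With floors taken
coefficientwise,
\begin{equation}\label{round}
[g]=\bigl(\lfloor x\rfloor,\ \lfloor y\rfloor,\
\bigl\lfloor z-f_1\lfloor y\rfloor+f_2\lfloor x\rfloor\bigr\rfloor\bigr).
\end{equation}

For every orbit of vertices of $X$ choose a point of $[0,p]^{4k}$, uniformly and
independently. Extend multilinearly over the cubes of $X$. This gives a
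$\nu$-invariant map $g\colon X\to\mathbb G$. For a vertex $A$ of $H$, let $o(A)$
be the center of the largest small cube in $A$, and let $\lambda(A)$ be the image
of $[g(o(A))]$ in $\Gamma$.

\emph{Property (i).} If $A$ and $B$ are adjacent, then $\nu\,o(A)$ and $o(B)$ lie
in a common small cube. So the points $g_A=g(o(A))$ and $g_B=g(o(B))$ of
$[0,p]^{4k}$ differ by at most $d/p$ in every coefficient. By \eqref{law},
$g_Ag_B^{-1}$ has coefficients $O(1)$ in its first two entries and $O(k)$ in the
third. The same then holds for $[g_A][g_B]^{-1}=f_A^{-1}\,g_Ag_B^{-1}f_B$. These
coefficients are integers, so there are $O(k)^{4k}=p^{O(1)}$ possibilities.

\emph{Property (ii).} Assign each $A$ to a cube of $X$ containing $o(A)$. The
corners of this cube lie in distinct orbits, and one of them has weight at least
$2^{-d}$ at $o(A)$. Conditioned on the other corners, $g_A$ is uniform in an
axis-parallel box of side at least $2^{-d}p$. The floor of a uniform point of
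such an interval lies in a given class modulo $p$ with probability at most
$2^{d+1}/p$. Apply this to the coefficients of $x$ and $y$. Then apply it to the
lowest $k$ coefficients of the last entry of \eqref{round}, conditioning on $x$,
$y$ and the other coefficients of $z$. It follows that $\lambda(A)$ takes any
given value with probability at most $2^{3k(d+1)}/q^3$.

Each cube of $X$ receives $O(p^{2d})$ vertices of $H$, and it shares vertex
orbits with only $O(1)$ other cubes. So $V(H)$ splits into $O(p^{2d})$ classes,
each of size $O(M)$, within which the labels are independent. The expected number
of $j$-subsets of a class on which $\lambda$ is constant is, in total, at most
$O(p^{2d})\,q^3E^j/j!$, where $E=O(2^{3k(d+1)})=p^{O(1)}$. For
$j=\lceil6E\rceil+p$ we have $E^j/j!\le2^{-p}$. Since $k\le\log p$, the
expectation is then less than $1$. So for some outcome every fiber of $\lambda$
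has $O(p^{2d}j)=p^{O(1)}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose first that $d=\dim\K\ge2$. Let $k$ be the largest odd integer not
exceeding $\frac12\sqrt{\log M/\log\log M}$, and let $p$ be a prime between
$M^{1/(3k)}$ and $2M^{1/(3k)}$. Then
\[
p\ge k^k,\qquad q^3\ge M,\qquad q^2\le p^{O(1)}m^{2/3},\qquad
\log p=O(\sqrt{\log m\,\log\log m}).
\]
The graph $H$ is connected because $\K/\nu$ is. Let $T$ be a spanning tree of
$H$. Let $\gamma(v)$ record the side of $v$ in $T$ and its color in a proper
$(d+2)$-coloring. Lemmas \ref{label} and \ref{fold} give a clean homomorphism
$H\to\bar H$ with $\chi(\bar H)\le d+2$ and $|V(\bar H)|\le p^{O(1)}m^{2/3}$. Now
apply Lemma \ref{repair}.

If $\dim\K\le1$, then $\K/\nu$ is homotopy equivalent to a wedge of $b\le m$
circles. The automorphisms of a free group act transitively on its nonzero
homomorphisms to $\Z_2$. So the $\Z_2$-homotopy type of $\K$ depends only on $b$
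and on whether $\K$ is connected. If $G$ has no $4$-cycle, then $\Hom(G)/\nu$
consists of one simplex for each vertex of $G$, glued at points according to the
edges, so it is homotopy equivalent to $G$. The incidence graph of a projective
plane of order $\ell$ is bipartite, has no $4$-cycle, and has $O(\ell^2)$ vertices
and cycle rank $\ell^3$. Take $\ell=O(m^{1/3})$ with $\ell^3\ge b$. If $\K$ is
disconnected, use a connected spanning subgraph of cycle rank $b$. If $\K$ is
connected, use one of cycle rank $b-1$ and attach a triangle at a vertex.
\end{proof}

\section{The lower bound}\label{sec6}

Our examples are two copies $Y\sqcup Y$ of a connected complex, swapped by $\nu$.
A graph $G$ realizing $Y\sqcup Y$ is connected and bipartite. Let $\Sigma(G)$ be
obtained from $G$ by attaching a $2$-cell along every $4$-cycle. For connected
bipartite $G$, the components of $\N(G)$ have the same fundamental group as
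$\Sigma(G)$, by Matsushita \cite{M2}. Thus $\pi_1(\Sigma(G))\cong\pi_1(Y)$.

\begin{lemma}\label{rank}
If a connected graph $G$ has at most $N$ vertices, then
$\dim H_1(\Sigma(G);\F_3)=O(N^{3/2})$.
\end{lemma}

\begin{proof}
Take a spanning tree, and add edges whose fundamental cycles form a basis of the
homology group. No cycle of this subgraph is null-homologous in $\Sigma(G)$, so
the subgraph has no $4$-cycle. Hence it has $O(N^{3/2})$ edges.
\end{proof}

For the logarithmic factor we show that graphs near this extreme cannot encode
many different groups. Kleitman and Winston \cite{KW} proved that there are
$2^{O(N^{3/2})}$ graphs on $N$ labelled vertices with no $4$-cycle. We use this
result, and also their method.

\begin{lemma}\label{packing}
Let $\delta\ge2$, and let $\mathcal F$ be a family of at most $2N$ subsets of
size $\delta$ of an $N$-set, any two sharing at most one point. Then $\mathcal F$
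has at most $2^{2N/\delta}(2N+1)^s$ subfamilies of pairwise disjoint sets, where
$s=\lceil2N\delta^{-2}\ln(2N)\rceil$.
\end{lemma}

\begin{proof}
Among any $t\ge2N/\delta$ members there are, by convexity, at least
$t\delta(t\delta/N-1)\ge t^2\delta^2/(2N)$ ordered intersecting pairs. So one of
them meets at least $t\delta^2/(2N)$ others. Let $\mathcal I$ be a disjoint
subfamily. Start from $\mathcal F$, and while at least $2N/\delta$ sets remain,
delete the first one that meets the most others. If it lies in $\mathcal I$, mark
it and also delete all sets meeting it. At most $s$ sets get marked. They
determine the whole process, and the rest of $\mathcal I$ lies among the sets
that remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $d=1$, apply Lemma \ref{rank} with $Y$ a wedge of $\Omega(m)$ circles. It
remains to treat $d=2$.

Since cubic expanders exist \cite{Bo}, there is $\varepsilon>0$ such that for
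every large even $n$ some cubic graph $\Lambda_0$ on $\{1,\dots,n\}$ has the
following property: after deleting any $\varepsilon n$ or fewer vertices, a
component with at least $0.9n$ vertices remains. For a perfect matching $\mu$ of
$\{1,\dots,n\}$, let
\[
\pi_\mu=\langle a_1,\dots,a_n\mid a_ia_j=a_ja_i\text{ for }ij\in\Lambda_0\cup\mu\rangle .
\]
Its presentation complex has a triangulation $Y_\mu$ with $O(n)$ faces. Suppose
that every $Y_\mu\sqcup Y_\mu$ is realized by a graph with vertices in
$\{1,\dots,N\}$. We show that $L:=N^3/n$ is $\Omega(n\log n)$, which proves the
theorem. We may assume that $N^3\le n^2\log n$. By Lemma \ref{rank},
$N=\Omega(n^{2/3})$, so both $n$ and $N^{3/2}$ are $O(L)$. Put
$\delta=\lfloor\varepsilon n/(4N)\rfloor$.

Fix $\mu$, its graph $G$, and an identification $\pi_1(\Sigma(G))=\pi_\mu$. We
describe $\mu$ economically in four steps.

\smallskip
\emph{Step 1: a set of vertices that carries most of the homology.}
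Using a spanning tree, choose an antisymmetric function $\omega$ from the
oriented edges to $H_1(\Sigma(G);\F_3)=\F_3^n$ whose sum along every closed walk
is its homology class. For $S\subseteq V(G)$, let $W(S)$ be the span of $\omega$
on the edges that meet $S$. Let $S_0$ be a maximal set with
$\dim W(S_0)\le2\delta|S_0|$. Put $W=W(S_0)$ and $C=V(G)\setminus S_0$. Then
$\dim W\le\varepsilon n/2$.

By maximality, for every $S\subseteq C$ the space $W(S)$ has dimension at least
$2\delta|S|$ modulo $W$. By Rado's theorem on independent transversals \cite{Ra},
we can choose $2\delta$ edges at each $x\in C$ so that all the chosen values of
$\omega$ are linearly independent. No cycle of chosen edges is null-homologous.
In particular the chosen edges contain no $4$-cycle. Split the other ends of the
edges chosen at $x$ into two sets $F_x^1,F_x^2$ of size $\delta$. These sets form
a family $\mathcal F$ as in Lemma \ref{packing}.

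\smallskip
\emph{Step 2: the edges meeting $C$.}
Let $y\in V(G)$ and $S=N_G(y)\cap C$. A cycle of edges chosen at vertices of $S$
has every second vertex adjacent to $y$, so it is null-homologous. Hence these
edges form a forest. Root its trees, and for each $x\in S$ select a set $F_x^j$
that does not contain the parent of $x$. The selected sets are pairwise disjoint,
and they determine $S$. So $|S|\le N/\delta$. By Lemma \ref{packing}, there are
$2^{O(N/\delta)}$ possibilities for $S$ once $\mathcal F$ is given. Here we use
that $s=O(\log^2n)$, while $N/\delta=\Omega(n^{1/3})$.

Let $E_2$ be the set of edges meeting $C$, so $|E_2|\le N^2/\delta=O(L)$. Let
$E_1\subseteq E_2$ be the set of edges with $\omega\notin W$; these have both
ends in $C$. Call $(C,\mathcal F,E_2,E_1)$ the \emph{record} of $\mu$. By the
Kleitman--Winston theorem there are $2^{O(N^{3/2})}$ possibilities for $C$ and the
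indexed family $\mathcal F$. So there are $2^{O(L)}$ possible records.

The sum of $\omega$ around a $4$-cycle is zero. Thus a $4$-cycle with one edge in
$E_1$ has at least two. It then has three vertices in $C$, so it lies in $E_2$.
\emph{The record therefore determines all $4$-cycles that use an edge of $E_1$.}

\smallskip
\emph{Step 3: commutators.}
Let $U$ be the $\F_3$-vector space with a generator $\eta(e)$ for each oriented
edge, subject to the following relations: $\eta$ is antisymmetric, it vanishes
outside $E_1$, and it has sum zero around every $4$-cycle. Then $\dim U=O(L)$.
Let $u_i\in U$ be the sum of $\eta$ along a closed walk representing $a_i$. The
linear map $\eta(e)\mapsto\omega(e)+W$ sends $u_i$ to the class of $a_i$. So there
is a set $I$ of at least $n-\varepsilon n/2$ indices for which the $u_i$ are
linearly independent.

Let $\mathcal H=U\times\bigwedge^2U$, with the product
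$(u,z)(u',z')=(u+u',z+z'+u\wedge u')$. The commutator of these two elements is
$(0,2u\wedge u')$. The product of the elements $(\eta(e),0)$ around a $4$-cycle is
a central element $(0,\alpha)$. Let $R\subseteq\bigwedge^2U$ be the span of all
these $\alpha$. By Step 2, $U$ and $R$ depend only on the record. The labels
$(\eta(e),0)$ define a homomorphism $\pi_\mu\to\mathcal H/R$, and therefore
\begin{equation}\label{commute}
u_i\wedge u_j\in R\qquad\text{for all }ij\in\Lambda_0\cup\mu .
\end{equation}

We claim that $\dim R=O(L)$. Let $R_0$ be the span of the at most $2n$ elements
in \eqref{commute}. Then $a_i\mapsto(u_i,0)$ defines a homomorphism
$\pi_\mu\to\mathcal H/R_0$. Give the edges of a spanning tree the labels
$(\eta(e),0)$, and label the other edges so that products along closed walks at
the base point induce this homomorphism. All labels have the form
$(\eta(e),z(e))$, because the first coordinate of the homomorphism is the sum of
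$\eta$. Their product around a $4$-cycle is trivial, so
$\alpha\equiv-\sum z(e)\pmod{R_0}$. A $4$-cycle with $\alpha\ne0$ lies in $E_2$.
Hence $\dim R\le2n+|E_2|$, as claimed.

\smallskip
\emph{Step 4: counting.}
For $u\in U$ put $Z(u)=\{u'\in U:u\wedge u'\in R\}$. Extend $(u_i)_{i\in I}$ to a
basis of $U$, and order the corresponding monomial basis of $\bigwedge^2U$. The
subspace $u_i\wedge Z(u_i)$ of $R$ has $\dim Z(u_i)-1$ distinct leading
monomials, all involving $u_i$. A monomial involves only two basis vectors, so
\[
\sum_{i\in I}\bigl(\dim Z(u_i)-1\bigr)\le2\dim R .
\]
Thus $|Z(u_i)|\le2^{O(L/n)}$ for all but at most $\varepsilon n/2$ indices in
$I$. Among these good indices there is a set $I'$, connected in $\Lambda_0$, with
$|I'|\ge0.9n$.

To describe $\mu$, give its record, the set $I'$, and one vector $u_i$ with
$i\in I'$. Then give the other $u_j$, $j\in I'$, along a spanning tree of
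$\Lambda_0[I']$. By \eqref{commute} there are $2^{O(L/n)}$ choices for each. Next
give the partners in $\mu$ of the indices outside $I'$, in at most $n^{0.1n}$
ways. Every remaining $i$ has its partner $j$ in $I'$, and $j$ is determined by
$u_j\in Z(u_i)$. This again leaves $2^{O(L/n)}$ choices. There are at least
$(n/2)!\ge n^{0.4n}$ perfect matchings, so $n^{0.4n}\le2^{O(L)}n^{0.1n}$. Hence
$L=\Omega(n\log n)$.
\end{proof}

\section{Complexes of large dimension}\label{sec7}

We split the vertices into blocks, and use only faces that lie in one block or
have at most one vertex in each block. This device comes from the small
triangulations of projective spaces of Adiprasito, Avvakumov and Karasev
\cite{AAK}; see also \cite{FPP}.

\begin{constr}\label{blocks}
Partition the vertices of $\K$ into $\nu$-invariant blocks $M_1,\dots,M_k$.
Consider the triples $x=(F,\alpha,t)$, where $F$ is a facet, $\alpha$ and $t$ are
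nonempty subsets of $F$, $\alpha$ lies in one block, and $t$ has at most one
vertex in each block. For $x'=(F',\alpha',t')$, write $x\approx x'$ if
\[
\alpha\cup t\subseteq F',\qquad \alpha'\cup t'\subseteq F,\qquad
\alpha\cap t'\ne\emptyset,\qquad \alpha'\cap t\ne\emptyset .
\]
Let $G$ be the graph on the triples in which $x$ and $y$ are adjacent when
$x\approx\nu y$. It has no loops, since $F\cap\nu F=\emptyset$.
\end{constr}

\begin{proof}[Proof of Theorem \ref{facets}]
Put each orbit of vertices into a random block, independently. A facet has at
most one vertex in each orbit, so the expectation of $2^{|F\cap M_i|}$ is
$(1+1/k)^{|F|}\le e^{(d+1)/k}$. For each facet there are at most
$\prod_i(1+|F\cap M_i|)\le(1+(d+1)/k)^k$ choices of $t$. So for some partition
\[
|V(G)|\le f\,k\,e^{(d+1)/k}\bigl(1+(d+1)/k\bigr)^k .
\]
For $k=\lceil\sqrt{d/\log d}\,\rceil$ this is the required bound. We show that
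$G$ realizes $\K$.

Identify the face poset of $\Hom(G)$ with the poset $P$ of pairs $(A,B)$ of
nonempty sets of triples such that $x\approx x'$ for all $x\in A$ and $x'\in B$.
The involution becomes $(A,B)\mapsto(\nu B,\nu A)$. Let $Q$ be the poset of pairs
$(\mathcal A,\mathcal B)$ of nonempty families of facets such that
$\rho:=\bigcap\mathcal A\cap\bigcap\mathcal B$ is nonempty, with the analogous
involution. The map $(\mathcal A,\mathcal B)\mapsto\rho$ to the face poset of
$\K$ is an order-reversing $\Z_2$-map. Its fiber over the faces containing a
given face has a largest element, so it is a homotopy equivalence by (T3).

For $(A,B)\in P$, let $\psi(A,B)=(\mathcal A,\mathcal B)$ be the families of
facets that occur in $A$ and in $B$. If $x\in A$ and $x'\in B$, then $\alpha$ and
$t$ lie in every member of $\mathcal B$, and $\alpha'$ and $t'$ lie in every
member of $\mathcal A$. Hence
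\begin{equation}\label{witness}
\emptyset\ne\alpha\cap t'\subseteq\rho,\qquad
\emptyset\ne\alpha'\cap t\subseteq\rho .
\end{equation}
So $\psi\colon P\to Q$ is a well-defined order-preserving $\Z_2$-map. By (T1) and
(T3) it remains to show that $\psi^{-1}(Q_{\ge(\mathcal A,\mathcal B)})$ is
contractible. Delete from $A$ the triples whose facet is not in $\mathcal A$, and
from $B$ those whose facet is not in $\mathcal B$. This is a decreasing
retraction of the fiber onto $\Phi=\psi^{-1}(\mathcal A,\mathcal B)$.

For $x=(F,\alpha,t)$ with $\alpha\subseteq M_i$, put
$x^*=(F,\rho\cap M_i,t\cap\rho)$. If $(A,B)\in\Phi$, then
$(A\cup A^*,B\cup B^*)\in\Phi$ by \eqref{witness}. The inequalities
\[
(A,B)\le(A\cup A^*,B\cup B^*)\ge(A^*,B^*)
\]
show that $(A,B)\mapsto(A^*,B^*)$ is homotopic to the identity of $\Phi$. Now fix
a set $t_0$ with one vertex from each nonempty $\rho\cap M_i$, and put
$x^{**}=(F,\rho\cap M_i,t_0)$. As $t_0$ meets all these sets, the pair
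$(A^*\cup A^{**},B^*\cup B^{**})$ also lies in $\Phi$. So
$(A,B)\mapsto(A^{**},B^{**})$ is homotopic to the identity as well. Finally, let
$A_0$ and $B_0$ consist of all triples $(F,\rho\cap M_i,t_0)$ with
$F\in\mathcal A$ and $F\in\mathcal B$ respectively. Then $(A_0,B_0)\in\Phi$, and
$(A^{**},B^{**})\le(A_0,B_0)$ for every $(A,B)\in\Phi$. Thus $\Phi$ is
contractible.
\end{proof}

\begin{rem}
One cannot replace the number of facets in Theorem \ref{facets} by the number of
vertices. Newman \cite{N} showed that complexes $Y$ on $n$ vertices have
$2^{2^{\Omega(n)}}$ homotopy types, while there are fewer than $2^{N^2}$ graphs
on $N$ vertices. So some $Y\sqcup Y$ needs a graph with $2^{\Omega(n)}$ vertices.
\end{rem}

\begin{rem}
Three questions remain open. The constant in Theorem \ref{upper} grows quickly
with $d$, and we do not know whether $m^{2/3+o(1)}$ vertices suffice uniformly in
the dimension. For fixed $d\ge2$ we have not determined the ratio
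$n_d(m)/m^{2/3}$ beyond the bounds of Theorems \ref{upper} and \ref{lower}. We
also do not know whether the bound of Theorem \ref{facets} can be made polynomial
in $f$ and $d$.
\end{rem}

\end{document}
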